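\documentclass[aps,pra,amsfonts,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm,bbm,bm,braket,enumitem,hyperref}

\renewcommand{\vec}[1]{\bm{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\TB}{\mathrm{T_B}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Signatures and optimal ellipsoids of entanglement witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A block positive two-qubit operator $B$ can be classified by the signs of $\det B$ and $\det B^\TB$, because every two-qubit entanglement witness has three positive eigenvalues and one negative eigenvalue. We find the corresponding law for any number of parties and any local dimensions: a witness with $p$ positive and $q$ negative eigenvalues exists if and only if $p+q\leq N(p)$, for an explicit function $N$. For two parties, every allowed pair is attained by a partially transposed state. This solves the inertia problem for witnesses and for partial transposes, and we also solve it for Schmidt number witnesses. The four two-qubit classes become $[(m-1)(n-1)+1]^2$ classes on $\CC^m\otimes\CC^n$, all of them occupied. Finally, we prove the conjecture of Milne, Jennings and Rudolph on the optimal two-qubit witnesses inside a given ellipsoid.
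\end{abstract}

\maketitle

\section{Introduction}

Entanglement witnesses are observables whose expectation value is nonnegative on every separable state but negative on some entangled state~\cite{Guhne,Review}. A witness must therefore have a negative eigenvalue, and positivity on product vectors must compensate for it elsewhere in the spectrum. A basic question is how many positive eigenvalues are needed to support a given number of negative ones.

For two qubits there is a single possibility, namely three positive eigenvalues and one negative eigenvalue~\cite{Sarbicki}. Milne, Jennings and Rudolph~\cite{MJR} used this to sort all block positive two-qubit operators $B$ into four classes according to the signs of $\det B$ and $\det B^\TB$. Through the steering ellipsoid formalism~\cite{Jevtic,Monogamy}, this classifies the ellipsoids inside the Bloch sphere. They asked about larger systems, and they conjectured that the optimal witnesses among those contained in a fixed ellipsoid are the ones that fill it.

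Beyond two qubits the question is known as the inertia problem. On $\CC^m\otimes\CC^n$ a witness has at most $(m-1)(n-1)$ negative eigenvalues~\cite{Sarbicki,JK,Rana}, and Johnston~\cite{Johnston} showed that a partially transposed state can reach this number. Shen, Chen and Zhao~\cite{Shen} listed the inertias of partial transposes on $\CC^2\otimes\CC^n$. The list for $\CC^3\otimes\CC^3$ was found by Feng et al.~\cite{Feng} and Liang et al.~\cite{Liang}, and the latter also examined $\CC^3\otimes\CC^4$. For several parties, Wang and Chen~\cite{WangChen} recently bounded the number of negative eigenvalues. To our knowledge no general list was known. In this paper we give it for every finite-dimensional system. The key step is that a block positive operator with $p$ positive eigenvalues can be compressed to local subspaces of size controlled by $p$, without losing any positive or negative eigenvalue.

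Section~\ref{prelim} fixes the notation and collects the geometry we need. In Section~\ref{char} we determine the signatures of witnesses, of partial transposes and of Schmidt number witnesses, and extend the classification of Ref.~\cite{MJR}. Section~\ref{opt} returns to two qubits. There we prove the conjecture, show that its converse needs a condition on chirality, and describe which states the witnesses of a given ellipsoid detect.

\section{Preliminaries}\label{prelim}

\subsection{Witnesses and signatures}

We work on $\Hs=\Hs_1\otimes\dots\otimes\Hs_r$, with $r\geq2$ and $2\leq d_i=\dim\Hs_i<\infty$. A Hermitian operator $B$ is \textit{block positive} if $\bra{\psi}B\ket{\psi}\geq0$ whenever $\psi=x_1\otimes\dots\otimes x_r$. If in addition $B\not\geq0$, it is an \textit{entanglement witness}. Any nonzero block positive operator has positive trace, so we leave operators unnormalised until Section~\ref{opt}.

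The \textit{signature} of a Hermitian operator is the pair $(p,q)$ of its numbers of positive and negative eigenvalues. Together with $\dim\Hs$ this fixes the inertia, which also records the number of zero eigenvalues. The \textit{compression} of an operator to a subspace is the restriction of its Hermitian form to that subspace.

For $r=2$ we write $\Hs=\CC^m\otimes\CC^n$, with basis $\ket{ij}$ for $0\leq i<m$ and $0\leq j<n$. Partial transposition is given by $\bra{ij}R^\TB\ket{i'j'}=\bra{ij'}R\ket{i'j}$, and it preserves block positivity.

\subsection{Polynomial maps}

We use three standard facts from complex algebraic geometry~\cite{Mumford,Hartshorne}.
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item The Euclidean closure of the image of a polynomial map $\CC^a\to\CC^b$ is an irreducible algebraic variety. Its dimension is the largest rank of the differential of the map.
\item If an irreducible variety $X$ meets a linear subspace of codimension $p$, then every component of the intersection has dimension at least $\dim X-p$.
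\item A proper closed subvariety of an irreducible variety has smaller dimension.
\end{enumerate}
A matrix with polynomial entries has its largest rank on a nonempty Zariski open set, and finitely many such sets always have a common point.

\section{Characterising block positive operators using signatures}\label{char}

\subsection{Block positivity and local compression}

Throughout this section $U$ denotes the range of the operator under study, and $\pi$ denotes the orthogonal projection onto $U$. Counting dimensions of the set of product vectors is the usual way to bound entangled subspaces~\cite{Wallach,Parthasarathy,Sarbicki}. We apply the count after projecting onto $U$, which removes the zero eigenvalues from the problem.

\begin{lemma}\label{dimension}
Let $R$ be Hermitian with signature $(p,q)$. Let $\varphi:\CC^a\to\Hs$ be a polynomial map with $\varphi(0)=0$ and $\bra{\varphi(z)}R\ket{\varphi(z)}\geq0$ for all $z$. Then the closure $X$ of the image of $\pi\varphi$ has dimension at most $p$.
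\end{lemma}
\begin{proof}
Since $R=\pi R\pi$, we have $\bra{u}R\ket{u}\geq0$ on the image of $\pi\varphi$, and by continuity on $X$. The eigenvectors with negative eigenvalue span a subspace of codimension $p$ in $U$, and this subspace meets $X$ in exactly the point $0$. Now apply (G1) and (G2).
\end{proof}

\begin{theorem}\label{compression}
Let $B\neq0$ be block positive with signature $(p,q)$. There are subspaces $L_i\subseteq\Hs_i$, of dimensions $e_i\geq1$, such that
\begin{equation}\label{budget}
1+\sum_{i=1}^r(e_i-1)\leq p
\end{equation}
and the compression of $B$ to $L_1\otimes\dots\otimes L_r$ still has signature $(p,q)$.
\end{theorem}
\begin{proof}
Define $\beta(x_1,\dots,x_r)=\pi(x_1\otimes\dots\otimes x_r)$. Let $X$ be the closure of the image of $\beta$, and put $\ell=\dim X$. Lemma~\ref{dimension} gives $\ell\leq p$. Product vectors span $\Hs$, so $X$ spans $U$.

Choose a point $x=(x_1,\dots,x_r)$ at which $\beta(x)\neq0$ and the differential of $\beta$ has rank $\ell$. By multilinearity, the image of this differential is spanned by the vectors
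\begin{equation}\label{tangent}
\beta(x_1,\dots,x_{i-1},\xi,x_{i+1},\dots,x_r),\qquad\xi\in\Hs_i,
\end{equation}
for $1\leq i\leq r$, and it contains $\beta(x)$. Complete $\beta(x)$ to a basis of this image using $\ell-1$ vectors of the form \eqref{tangent}. Let $L_i$ be the span of $x_i$ and those $\xi$ that were used in position $i$. Then $\sum_i(e_i-1)\leq\ell-1$, which gives \eqref{budget}.

The restriction of $\beta$ to $L_1\times\dots\times L_r$ still has a differential of rank $\ell$ at $x$. The closure of its image is therefore a subvariety of $X$ of dimension $\ell$, and (G3) gives
\begin{equation}\label{dense}
\overline{\beta(L_1\times\dots\times L_r)}=X.
\end{equation}
Hence the linear space $\pi(L_1\otimes\dots\otimes L_r)$ contains $X$, and so it equals $U$. The compression of $B$ is thus the pullback of the Hermitian form of $B$ on $U$ by a surjective linear map. Such a pullback has the same signature.
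\end{proof}

Theorem~\ref{compression} bounds the rank of $B$ by
\begin{equation}\label{N}
N(p)=\max\Big\{\prod_i e_i:\ 1\leq e_i\leq d_i\text{ and \eqref{budget} holds}\Big\}.
\end{equation}
For $r$ qubits, $N(p)=2^{\min(p-1,r)}$. For $\CC^m\otimes\CC^n$ with $m\leq n$, the maximum is reached by making $e_1$ and $e_2$ as nearly equal as possible:
\begin{equation}\label{Nbip}
N(p)=\begin{cases}
\lfloor(p+1)^2/4\rfloor,&p\leq2m-1,\\
m(p+1-m),&2m\leq p\leq m+n-1,\\
mn,&p\geq m+n.
\end{cases}
\end{equation}

\subsection{Signatures of witnesses and partial transposes}

We will see that this rank bound is the only constraint. To prove it for partial transposes we need a supply of states whose partial transpose has a prescribed signature.

Call a Hermitian operator $C$ on $\CC^m\otimes\CC^n$ \textit{graded} if $\bra{ij}C\ket{i'j'}=0$ unless $i+j=i'+j'$. Such an operator is a direct sum of $m+n-1$ blocks. This grading underlies the entangled subspaces of Refs.~\cite{CMW,Johnston}. We combine it with the diagonal rescaling
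\begin{equation}
\Delta=\sum_{i,j}\tau^{ij}\ket{ij}\bra{ij},\qquad\tau>0,
\end{equation}
where the exponent is the product of $i$ and $j$.

\begin{lemma}\label{scaling}\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep,nolistsep]
\item If $C$ is graded and all its diagonal entries equal $c$, then $\Delta^{-1}(\Delta C\Delta)^\TB\Delta^{-1}\to c\I$ as $\tau\to\infty$.
\item If $p\geq m+n-1$, $q\geq0$ and $p+q\leq mn$, there is a graded $C$ with unit diagonal and signature $(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The entry in row $ij$ and column $i'j'$ is
\begin{equation}\label{entry}
\tau^{-(i-i')(j-j')}\bra{ij'}C\ket{i'j}.
\end{equation}
This vanishes unless $i-i'=j-j'$, and in that case the prefactor is $\tau^{-(i-i')^2}$. The diagonal entries equal $c$ and all other entries tend to zero.

(ii) Assign one positive sign to each block. Distribute the remaining positive signs, the $q$ negative signs and the zeros among the remaining places in any way. In a block of size $h$, choose eigenvalues with the assigned signs and with sum $h$; this is possible because one of them is positive. Conjugating this diagonal matrix by the unitary Fourier matrix of size $h$ makes every diagonal entry equal to $1$.
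\end{proof}

\begin{theorem}\label{signature}
Let $p,q\geq1$. An entanglement witness on $\Hs$ with signature $(p,q)$ exists if and only if
\begin{equation}\label{main}
p+q\leq N(p).
\end{equation}
For $r=2$, the same condition is necessary and sufficient for there to be a state $\rho$ such that $\rho^\TB$ has signature $(p,q)$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{compression}, since $\rho^\TB$ is block positive.

Suppose \eqref{main} holds, and let $e_1,\dots,e_r$ attain the maximum in \eqref{N}. It is enough to work on $\CC^{e_1}\otimes\dots\otimes\CC^{e_r}$. Indeed, padding an operator with zeros preserves its signature, positivity and block positivity, and commutes with partial transposition.

The linear map $\ket{i_1\dots i_r}\mapsto t^{i_1+\dots+i_r}$ sends a nonzero product vector to a product of nonzero polynomials in $t$. Its kernel therefore contains no nonzero product vector~\cite{Wallach,Parthasarathy}. By \eqref{budget} the kernel has dimension at least $N(p)-p$, so we can choose a subspace $V$ of it with exactly this dimension. Let $P$ project onto $V^\perp$, which has dimension $p$. Let $P_-$ project onto a $q$-dimensional subspace of $V$, which exists by \eqref{main}. By compactness there is $\epsilon>0$ with $\bra{\psi}P\ket{\psi}\geq\epsilon$ for all unit product vectors. As in Ref.~\cite{Sarbicki}, $P-\epsilon P_-$ is then a witness, and it has signature $(p,q)$.

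For $r=2$ we have $p\geq e_1+e_2-1$ and $p+q\leq e_1e_2$. Take $C$ from Lemma~\ref{scaling}(ii) on $\CC^{e_1}\otimes\CC^{e_2}$. For large $\tau$, Lemma~\ref{scaling}(i) shows that $(\Delta C\Delta)^\TB$ is positive definite, so it is a multiple of a state $\rho$. Then $\rho^\TB$ is a positive multiple of $\Delta C\Delta$, which has the signature of $C$.
\end{proof}

\begin{table}
\caption{The largest number $N(p)-p$ of negative eigenvalues of a witness with $p$ positive eigenvalues. Every smaller positive number also occurs. A dash means that no witness exists.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$p$&3&4&5&6&7&8\\ \hline
$\CC^2\otimes\CC^2$&1&--&--&--&--&--\\
$\CC^3\otimes\CC^3$&1&2&4&3&2&1\\
$\CC^3\otimes\CC^4$&1&2&4&6&5&4\\
$\CC^4\otimes\CC^4$&1&2&4&6&9&8\\
three qubits&1&4&3&2&1&--\\
four qubits&1&4&11&10&9&8
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} gives some values. The following consequences are worth recording.

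\begin{itemize}
\item Whatever the local dimensions, a block positive operator with $p$ positive eigenvalues has rank at most $2^{p-1}$. For two parties its rank is at most $(p+1)^2/4$.
\item For two parties, general witnesses have exactly the same signatures as those that are partial transposes of states. Indecomposable witnesses contribute no new ones.
\item Put $\mu=m-1\leq\nu=n-1$. Summing $N(p)-p$ over the three ranges in \eqref{Nbip}, up to $p=mn$, gives $\mu(\mu+1)(4\mu-1)/6$, $\mu[\nu(\nu+1)-\mu(\mu+1)]/2$ and $\mu\nu(\mu\nu-1)/2$. The number of witness inertias on $\CC^m\otimes\CC^n$ is therefore
\begin{equation}
\binom{m}{2}(n-1)^2+\binom{m}{3}.
\end{equation}
This recovers the $(n-1)^2$ inertias of Ref.~\cite{Shen} and the 13 two-qutrit inertias of Refs.~\cite{Feng,Liang}.
\end{itemize}

\begin{example}
Let each block of $C$ have $1$ on the diagonal and $2$ elsewhere. A block of size $h$ then has signature $(1,h-1)$. For $\tau=5$, the off-diagonal entries \eqref{entry} in any row sum to at most $4\sum_{t\geq1}5^{-t^2}<1$. By diagonal dominance,
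\begin{equation}\nonumber
\rho\propto\sum_{i-i'=j-j'}(2-\delta_{ii'})\,5^{ij'+i'j}\ket{ij}\bra{i'j'}
\end{equation}
is a state, and $\rho^\TB$ has $(m-1)(n-1)$ negative eigenvalues. This is a closed form for the kind of state that Ref.~\cite{Johnston} obtains by semidefinite programming.
\end{example}

\subsection{Determinant criteria and classes}

The determinant test of Ref.~\cite{MJR} can now be given its exact range of validity. Write $\det'B$ for the product of the nonzero eigenvalues of $B$.

\begin{corollary}\label{det}
Let $B\neq0$ be block positive on any $\Hs$. If $\rk B\leq3$ then $B\geq0$. If $\rk B\leq5$ then $B\geq0$ if and only if $\det'B>0$. The second statement fails at rank $6$ on every system other than two qubits.
\end{corollary}
\begin{proof}
We have $N(1)=1$, $N(2)=2$ and $N(3)=4$. So $q\geq1$ requires $p\geq3$, and $q\geq2$ requires $p\geq4$. This gives the first two statements. On every system other than two qubits $N(4)\geq6$, so there is a witness with signature $(4,2)$.
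\end{proof}

In larger systems the sign of the determinant must therefore give way to the number of negative eigenvalues. We say that a nonzero block positive $B$ on $\CC^m\otimes\CC^n$ belongs to \textit{Class $(q,q')$} if $B$ has $q$ negative eigenvalues and $B^\TB$ has $q'$. For two qubits, Classes $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$ are Classes A, B, C and D of Ref.~\cite{MJR}. It turns out that $q$ and $q'$ are independent in every dimension.

\begin{theorem}\label{classes}
Class $(q,q')$ is nonempty if and only if $0\leq q,q'\leq(m-1)(n-1)$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{compression}, because $p+q\leq e_1e_2$ and \eqref{budget} give $q\leq(e_1-1)(e_2-1)$, and the same applies to $B^\TB$.

Conversely, Lemma~\ref{scaling}(ii) gives graded $C$ and $C'$ with unit diagonal and signatures $(mn-q,q)$ and $(mn-q',q')$. Put
\begin{equation}\nonumber
P=[\Delta(C-\tfrac12\I)\Delta]^\TB,\quad P'=[\Delta(C'-\tfrac12\I)\Delta]^\TB.
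\end{equation}
By Lemma~\ref{scaling}(i), both $\Delta^{-1}P\Delta^{-1}$ and $\Delta^{-1}P'\Delta^{-1}$ tend to $\frac12\I$. For large $\tau$ we thus have $P,P'>0$, and $B=P^\TB+P'$ is block positive. Moreover
\begin{equation}\nonumber
\Delta^{-1}B\Delta^{-1}\to C,\qquad\Delta^{-1}B^\TB\Delta^{-1}\to C'.
\end{equation}
Both limits are nonsingular, so $B$ and $B^\TB$ have the signatures of $C$ and $C'$ once $\tau$ is large enough.
\end{proof}

The ellipsoid picture also survives in larger systems: it describes all the witnesses that have the smallest possible number of positive eigenvalues.

\begin{theorem}\label{minimal}
Let $W$ be a witness on $\Hs$ with exactly three positive eigenvalues. Then the parties split into two nonempty groups, each with a two-dimensional subspace, such that $W$ is supported on the tensor product of these subspaces and is a two-qubit witness there.
\end{theorem}
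\begin{proof}
Take the $L_i$ of Theorem~\ref{compression}. They satisfy $\sum_i(e_i-1)\leq2$ and $\prod_ie_i\geq\rk W\geq4$. So two of them have dimension two, the rest have dimension one, and $\pi$ maps $\bigotimes_iL_i\cong\CC^2\otimes\CC^2$ isomorphically onto $U$. Let $J:\Hs\to\CC^2\otimes\CC^2$ be $\pi$ followed by the inverse of this isomorphism. Then $J$ is surjective and $W=J^\dagger W_0J$, where the compression $W_0$ is a two-qubit witness.

Product vectors form a closed set, so by \eqref{dense} $J$ sends product vectors to product vectors. The components $J_{st}$ of $J(x_1\otimes\dots\otimes x_r)$ are therefore four linearly independent multilinear forms with $J_{00}J_{11}=J_{01}J_{10}$. Unique factorisation gives polynomials $u_s,v_t$ with $J_{st}=u_sv_t$.

In any factorisation of a multilinear form, the two factors are multilinear in complementary sets of parties. Hence $u_0,u_1$ are multilinear in one set and $v_0,v_1$ in its complement. Each pair is linearly independent, so both sets are nonempty and $J=F\otimes G$ for surjections $F,G$ onto $\CC^2$. Thus $W=(F\otimes G)^\dagger W_0(F\otimes G)$. This operator is supported on the tensor product of the ranges of $F^\dagger$ and $G^\dagger$, where it is an invertible local filtering of $W_0$.
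\end{proof}

\subsection{Schmidt number witnesses}

An operator on $\CC^m\otimes\CC^n$ is \textit{$k$-block positive} if its expectation value is nonnegative on all vectors of Schmidt rank at most $k$. These operators are the Choi matrices of $k$-positive maps, and they satisfy $q\leq(m-k)(n-k)$~\cite{Sarbicki,JK}. To find all their signatures we use second derivatives, in the manner of the second fundamental form of projective geometry~\cite{GH}.

\begin{theorem}\label{schmidt}
Let $1\leq k<\min(m,n)$ and $p,q\geq1$. A $k$-block positive operator with signature $(p,q)$ exists if and only if $p+q\leq mn$ and there are integers $1\leq a\leq m-k$ and $1\leq b\leq n-k$ with
\begin{equation}
q\leq ab,\qquad p\geq k(a+b+k).
\end{equation}
\end{theorem}
\begin{proof}
\textit{Necessity.} Put $\beta(x,y)=\pi(x\otimes y)$. For $z=(x_s,y_s)_{s=1}^k$ define
\begin{equation}\nonumber
f(z)=\sum_s\beta(x_s,y_s),\qquad g_z(c)=\sum_{s,t}c_{st}\,\beta(x_s,y_t),
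\end{equation}
where $c$ is a $k\times k$ matrix. By Lemma~\ref{dimension}, the largest rank $\ell$ of the differential $df$ is at most $p$. Choose $z$ such that $df_z$ and $g_z$ both have their largest rank, the $x_s$ are linearly independent, and the $y_s$ are linearly independent. Both ranks are constant near $z$. Any element of either kernel therefore extends to a holomorphic family of kernel elements near $z$.

The image of $df_z$ is
\begin{equation}\nonumber
Y=\sum_s\big[\beta(x_s,\CC^n)+\beta(\CC^m,y_s)\big],
\end{equation}
and $\dim U/Y=p+q-\ell\geq q$. Let $\bar\beta$ be $\beta$ followed by the quotient map to $U/Y$. Its values span $U/Y$, so $\bar\beta\neq0$. Let $K_1\subset\CC^m$ and $K_2\subset\CC^n$ be its left and right null spaces, with codimensions $a,b\geq1$. Then $q\leq\dim U/Y\leq ab$. Since $x_s\in K_1$ and $y_s\in K_2$ for all $s$, we have $a\leq m-k$ and $b\leq n-k$.

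We next show that $\ker df_z\subseteq(K_1\times K_2)^k$. Extend a kernel element $(\xi_s,\eta_s)_s$ holomorphically, so that
\begin{equation}\nonumber
\sum_s\big[\beta(\xi_s,y_s)+\beta(x_s,\eta_s)\big]=0
\end{equation}
near $z$. Differentiate with respect to $y_t$ in any direction $\eta$. At $z$, the terms containing derivatives of $\xi_s$ or $\eta_s$ lie in $Y$, leaving $\bar\beta(\xi_t,\eta)=0$. So $\xi_t\in K_1$, and by symmetry $\eta_t\in K_2$. It follows that
\begin{equation}\label{ell}
\ell=k(a+b)+\dim df_z\big((K_1\times K_2)^k\big).
\end{equation}

The last space in \eqref{ell} contains all $k^2$ vectors $\beta(x_s,y_t)$, and these are linearly independent. To see this, extend $c\in\ker g_z$ holomorphically. Differentiate $\sum c_{st}\beta(x_s,y_t)=0$ once with respect to $x_s$ in a direction $\xi$ and once with respect to $y_t$ in a direction $\eta$. At $z$, every term lies in $Y$ except possibly $c_{st}\beta(\xi,\eta)$. Thus $c_{st}\bar\beta(\xi,\eta)=0$ for all $\xi$ and $\eta$, and $c_{st}=0$. Now \eqref{ell} gives $p\geq\ell\geq k(a+b)+k^2$.

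\textit{Sufficiency.} The space $\CC^{a+k}\otimes\CC^{b+k}$ has a subspace $V$ of dimension $ab$ whose nonzero vectors all have Schmidt rank greater than $k$~\cite{CMW}. Let $P$ project onto $V^\perp$, of dimension $k(a+b+k)$, and let $P_-$ project onto a $q$-dimensional subspace of $V$. The unit vectors of Schmidt rank at most $k$ form a compact set, so $P-\epsilon P_-$ is $k$-block positive for small $\epsilon>0$. Padding with zeros preserves this property. Finally, add the projector onto a subspace of the kernel of dimension $p-k(a+b+k)$, which exists because $p+q\leq mn$.
\end{proof}

In particular, a $k$-block positive operator with a negative eigenvalue has at least $k(k+2)$ positive eigenvalues, however large $m$ and $n$ are. This has two immediate consequences.

\begin{itemize}
\item For $m=n=k+1$ the operator is invertible, as recently shown by An and Lee~\cite{AnLee}.
\item A state $\rho$ is distillable whenever $\rho^\TB$ is not $2$-block positive~\cite{Distill}. So $\rho$ is distillable if $\rho^\TB\not\geq0$ and $\rho^\TB$ has at most seven positive eigenvalues. This extends a two-qutrit result of Chen and Djokovi\'c~\cite{ChenDjokovic} to all dimensions.
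\end{itemize}

\section{Ellipsoids for optimal two-qubit witnesses}\label{opt}

\subsection{Definitions}

From now on $\Hs=\CC^2\otimes\CC^2$, and witnesses have unit trace unless stated otherwise. For Hermitian $R$ we define
\begin{equation}\nonumber
\Phi_R(Y)=\tr_B[R(\I\otimes Y)],\qquad M(R)_{\mu\nu}=\tr(R\,\sigma_\mu\otimes\sigma_\nu),
\end{equation}
where $\sigma_0=\I$. The linear map $\Phi_R$ determines $R$, and it is positive exactly when $R$ is block positive. In that case, for $R\neq0$, it maps the positive semidefinite operators onto the cone
\begin{equation}\nonumber
\{t(\I+\vec v\cdot\vec\sigma):t\geq0,\ \vec v\in\E(R)\}
\end{equation}
over the solid ellipsoid $\E(R)$ of Ref.~\cite{MJR}. This ellipsoid lies in the Bloch ball and may be degenerate. Its \textit{chirality} is $\chi=\mathrm{sign}\det M(R)$, and it is right-handed when $\chi=+1$. Partial transposition reverses the sign of $\det M$.

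Both $\E$ and $\chi$ are unchanged by invertible filtering on Bob's side. Any witness $W$ has $\tr_AW>0$ and can be filtered to the canonical form
\begin{equation}\label{canonical}
\frac14\Big(\I\otimes\I+\vec c\cdot\vec\sigma\otimes\I+\sum_{i,j=1}^3T_{ij}\,\sigma_i\otimes\sigma_j\Big),
\end{equation}
for which $\E=\{\vec c+T\vec v:|\vec v|\leq1\}$ and $\chi=\mathrm{sign}\det T$~\cite{MJR}.

A witness $W$ \textit{detects} $\rho$ if $\tr(\rho W)<0$. A witness $W'$ is \textit{finer} than $W$ if it detects every state that $W$ detects. A member of a set $S$ is \textit{optimal in $S$} if no other member of $S$ is finer~\cite{Curty}. We use the following known results.
\begin{enumerate}[label=(Q\arabic*),noitemsep]
\item $W'$ is finer than $W$ if and only if $W\geq\lambda W'$ for some $\lambda>0$~\cite{LKCH}.
\item An entangled two-qubit state has $\det M<0$~\cite{Monogamy}. If it is pure, its ellipsoid is the whole Bloch ball~\cite{Jevtic}.
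\item Every two-qubit state is a convex combination of a separable state and a pure state~\cite{LS}.
\end{enumerate}

\subsection{Optimality within a set}

We first check that witnesses with the same ellipsoid and chirality cannot improve on one another.

\begin{lemma}\label{incomparable}
Let $W$ and $W'$ be witnesses with the same ellipsoid and with $\chi\geq0$. If $W\geq\lambda W'$ for some $\lambda>0$, then $\lambda=1$ and $W=W'$.
\end{lemma}
\begin{proof}
The two canonical forms \eqref{canonical} share $\vec c$ and $TT^\mathrm{T}$, so $T'=TO$ for an orthogonal $O$. We may take $\det O=1$. If $T$ is invertible, this follows from the chiralities; otherwise we can compose $O$ with a reflection along a null vector of $T$. Rotations are implemented by unitaries on Bob's qubit. Hence $\lambda W'=(\I\otimes F)W(\I\otimes F)^\dagger$ for some invertible $F$.

Put $W_j=(\I\otimes F^j)W(\I\otimes F^j)^\dagger$. The hypothesis gives $W=W_0\geq W_1\geq W_2\geq\cdots$. Every $W_j$ is block positive and so has nonnegative trace. The positive semidefinite differences $W_j-W_{j+1}$ therefore have summable traces, and $W_j$ converges to a block positive $W_\infty\leq W$. This limit is an unnormalised witness, so $\det W_\infty\neq0$ by Corollary~\ref{det}. Since $\det W_j=|\det F|^{4j}\det W$, we conclude that $|\det F|=1$.

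Now $\tr_AW\geq F(\tr_AW)F^\dagger>0$, and the two sides have equal determinants, so they are equal. The positive semidefinite operator $W-\lambda W'$ thus has zero trace and must vanish. Taking traces gives $\lambda=1$.
\end{proof}

Fix an ellipsoid $\E^\star=\{\vec c+T\vec v:|\vec v|\leq1\}$ in the Bloch ball, with $T\geq0$. Let $S$ be the set of witnesses with $\E(W)\subseteq\E^\star$. The linear map
\begin{equation}\label{Lambda}
\Lambda(t\I+\vec v\cdot\vec\sigma)=t\I+(t\vec c+T\vec v)\cdot\vec\sigma
\end{equation}
is positive and trace preserving, and $\det\Lambda=\det T\geq0$. It maps the positive semidefinite operators onto the cone over $\E^\star$. For an operator $\rho\geq0$ we write $Z_\rho=(\Lambda^\dagger\otimes\id)\rho$, which is block positive. Chirality enters through the following observation.

\begin{lemma}\label{chirality}
If $\rho\geq0$ and $Z_\rho^\TB\geq0$, then $Z_\rho$ is separable.
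\end{lemma}
\begin{proof}
If $\rho$ is separable, this follows from the positivity of $\Lambda^\dagger$. If $\rho$ is entangled, (Q2) gives
\begin{equation}\nonumber
\det M(Z_\rho^\TB)=-\det\Lambda\,\det M(\rho)\geq0.
\end{equation}
By (Q2) again, $Z_\rho^\TB$ is separable, and hence so is $Z_\rho$.
\end{proof}

\begin{theorem}\label{conjecture}
Let $W\in S$.
\begin{enumerate}[label=(\roman*),noitemsep,nolistsep]
\item There is a witness $W^\star=(\Lambda\otimes\id)\ket{\psi}\bra{\psi}^\TB$, with $\E(W^\star)=\E^\star$ and $\chi\geq0$, that is finer than $W$.
\item $W$ is optimal in $S$ if and only if $\E(W)=\E^\star$ and $\chi\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We begin by writing $W=(\Lambda\otimes\id)B$ with $B$ block positive. The range of $\Lambda$ consists of the operators $t\I+(t\vec c+\vec u)\cdot\vec\sigma$ with $\vec u$ in the range of $T$. Let $\Lambda^+$ send such an operator to $t\I+(T^+\vec u)\cdot\vec\sigma$, where $T^+$ is the pseudoinverse. Then $\Lambda^+$ is a right inverse of $\Lambda$. It maps the cone over $\E^\star$ to positive semidefinite operators, because $T^+T$ is an orthogonal projection. Since $\E(W)\subseteq\E^\star$, the map $\Lambda^+\Phi_W$ is well defined and positive, and we define $B$ by $\Phi_B=\Lambda^+\Phi_W$.

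Next consider the convex cone
\begin{equation}\nonumber
\mathcal D=\{P+(\Lambda\otimes\id)P'^{\,\TB}:P,P'\geq0\}.
\end{equation}
It is closed, because the trace of such an element is $\tr P+\tr P'$, which bounds $P$ and $P'$. Suppose $W\notin\mathcal D$. Then some Hermitian $\rho$ has $\tr(\rho W)<0$ and $\tr(\rho D)\geq0$ for all $D\in\mathcal D$. The latter condition says that $\rho\geq0$ and $Z_\rho^\TB\geq0$. Lemma~\ref{chirality} makes $Z_\rho$ separable, so $\tr(\rho W)=\tr(Z_\rho B)\geq0$. This contradiction shows that $W\in\mathcal D$.

By (Q3), we can write $P'$ as a separable operator plus $\lambda\ket{\psi}\bra{\psi}$, with $\psi$ a unit vector and $\lambda\geq0$. The separable part contributes a positive semidefinite operator to $W$. Hence $W\geq\lambda W^\star$, where $W^\star=(\Lambda\otimes\id)\ket{\psi}\bra{\psi}^\TB$ is block positive with unit trace. As $W\not\geq0$, we must have $\lambda>0$ and $W^\star\not\geq0$, so $\psi$ is entangled. By (Q2), $\ket{\psi}\bra{\psi}^\TB$ is represented by the whole Bloch ball and has $\det M>0$. Therefore $\E(W^\star)=\E^\star$ and $\det M(W^\star)\geq0$. Finally, $W^\star$ is finer than $W$ by (Q1).

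(ii) If $W$ is optimal in $S$, then (i) forces $W=W^\star$. Conversely, suppose that $\E(W)=\E^\star$ and $\chi\geq0$, and let $W'\in S$ be finer than $W$. Applying (i) to $W'$ and using (Q1), we get $W\geq\lambda W'\geq\lambda'W^\star$ with $\lambda,\lambda'>0$. Lemma~\ref{incomparable} gives $W=\lambda'W^\star$. Hence $W=\lambda W'$, and $W=W'$ because both have unit trace.
\end{proof}

The forward direction of (ii) is the conjecture of Ref.~\cite{MJR}, including the degenerate case. When $\E^\star$ is the whole Bloch ball, (ii) reduces to the optimality theorem of that paper, and (i) reduces to the known decomposition of a two-qubit witness~\cite{JP}. For the converse direction of (ii), the chirality condition cannot be dropped.

\begin{example}
Ref.~\cite{MJR} considers the family
\begin{equation}\nonumber
W_t=\tfrac14\big[\I\otimes\I+\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2+(2t-1)\sigma_3\otimes\sigma_3\big].
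\end{equation}
For $0<t<\frac12$, the witnesses $W_t$ and $W_{1-t}$ have the same ellipsoid, which we take as $\E^\star$. They are left- and right-handed respectively. Since $W_0$ is a Bell state and
\begin{equation}\nonumber
W_t=\frac{t}{1-t}W_{1-t}+\frac{1-2t}{1-t}W_0,
\end{equation}
$W_{1-t}$ is finer than $W_t$. So $W_t$ fills $\E^\star$ but is not optimal in $S$.
\end{example}

\subsection{Ellipsoids of detected states}

Ref.~\cite{MJR} also asks how the ellipsoid of a witness relates to the ellipsoids of the states it detects. There is an exact answer if we take together all the witnesses that share an ellipsoid. When $\E^\star$ is nondegenerate and has the origin in its interior, we define the dual ellipsoid
\begin{equation}\nonumber
\E^\vee=\{\vec v:1+\vec v\cdot\vec w\geq0\text{ for all }\vec w\in\E^\star\}.
\end{equation}

\begin{corollary}
A state $\rho$ is detected by some witness with ellipsoid $\E^\star$ if and only if $\det Z_\rho^\TB<0$. When $\E^\vee$ is defined, this happens if and only if no tetrahedron contains $\E(\rho)$ and lies inside $\E^\vee$.
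\end{corollary}
\begin{proof}
We have $\tr[\rho\,(\Lambda\otimes\id)\ket{\psi}\bra{\psi}^\TB]=\bra{\psi}Z_\rho^\TB\ket{\psi}$, and this can be negative only for entangled $\psi$. By Theorem~\ref{conjecture}(i), $\rho$ is therefore detected exactly when $Z_\rho^\TB\not\geq0$. Since $Z_\rho^\TB$ is block positive, Corollary~\ref{det} turns this into the determinant condition.

By Lemma~\ref{chirality}, $\rho$ goes undetected exactly when $Z_\rho$ is separable. The nested tetrahedron condition~\cite{Jevtic,MJR} says that this holds if and only if some tetrahedron lies between $\E(Z_\rho)$ and the Bloch ball. The cone over $\E^\vee$ is dual to the cone over $\E^\star$, so the invertible map $\Lambda^\dagger$ takes it onto the cone over the Bloch ball. The same map takes the cone over $\E(\rho)$ to the cone over $\E(Z_\rho)$, and it matches up the cones over nested tetrahedra.
\end{proof}

\section{Conclusions}

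The signature of an entanglement witness obeys one constraint, $p+q\leq N(p)$, on every finite-dimensional system. For two parties, the same constraint governs partial transposes of states, and a similar one governs Schmidt number witnesses. These results show how far the two-qubit determinant test extends, and they give all the classes that replace its four cases in higher dimensions.

For two qubits, the optimal witnesses inside an ellipsoid are exactly those that fill it and are not left-handed. The states that they detect are picked out by a single determinant or, when the dual ellipsoid is defined, by a nested tetrahedron condition.

Some related questions remain open. We have found the possible signatures of $B$ and the possible pairs $(q,q')$, but not the possible pairs of full signatures of $B$ and $B^\TB$. That problem includes finding all rank pairs of states with positive partial transpose. Our multipartite witnesses are only required to be nonnegative on fully product vectors, so for witnesses of genuine multipartite entanglement Theorem~\ref{signature} gives only a necessary condition across each cut. It would also be interesting to know what replaces chirality in Theorem~\ref{conjecture} beyond two qubits.

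\end{document}
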